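\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[noend,ruled,linesnumbered,algo2e]{algorithm2e}
\usepackage{fullpage}
\usepackage{hyperref}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\polylog}{polylog}
\newcommand{\ind}[1]{\langle #1\rangle}
\newcommand{\op}[1]{\textsf{#1}}
\newcommand{\two}{\mathbf{2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\title{Exact Dynamic Time Warping on Run-Length Encoded Time Series:\\
One Logarithm Suffices, and Some Overhead Is Necessary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The dynamic time warping (DTW) distance of two time series with $k$ and $\ell$ runs can be computed from their run-length encodings alone. The first such algorithm needed $O(k^2\ell+k\ell^2)$ time, and the best bound so far is $O(k\ell\polylog(k\ell))$. Ideally, a run would cost no more than a single element does in the textbook dynamic program, giving $O(k\ell)$ time.

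We give a deterministic $O(k\ell\log(k+\ell))$-time algorithm for arbitrary nonnegative local costs, and we prove that $O(k\ell)$ is impossible in this generality: every algebraic computation tree for the problem has depth $\Omega(k\ell\log\log\min(k,\ell))$. Our algorithm can process one of the two series online, run by run. For this task and polynomially related $k\le\ell$, we show that it is optimal up to a constant factor in the cell-probe model.
\end{abstract}

\section{Introduction}

Dynamic time warping~\cite{SC78} compares two time series while allowing each of them to be stretched locally. For series of lengths $m$ and $n$, a simple dynamic program takes $O(mn)$ time, and a polynomial improvement would refute the Strong Exponential Time Hypothesis (SETH)~\cite{ABW15,BK15}. Many time series, however, consist of few constant segments, called \emph{runs}. It is then natural to measure the running time in the numbers $k$ and $\ell$ of runs. The following results are closest to ours (see also Table~\ref{tab:bounds}).

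\begin{itemize}
\item Froese, Jain, Rymar, and Weller~\cite{FJRW} showed that an optimal alignment needs only $O(k\ell)$ diagonals of the DTW matrix. This gave the first exact algorithm whose running time, $O(k^2\ell+k\ell^2)$, is independent of $m$ and $n$.
\item Xi and Kuszmaul~\cite{XK22} obtained a $(1+\varepsilon)$-approximation in time near-linear in $k\ell$.
\item Boneh, Golan, Mozes, and Weimann~\cite{BGMW24} gave an exact algorithm for arbitrary local costs. They reduce the problem to $O(k\ell)$ range operations on an array and support each in amortized polylogarithmic time (their theorem leaves the exponent unspecified). To our knowledge, this is the best previous bound.
\item For the related unit-cost edit distance, Clifford, Gawrychowski, Kociumaka, Martin, and Uzna\'nski~\cite{CGKMU19} achieved $O(k\ell\log(k\ell))$ time by storing piecewise linear functions in lazily updated search trees.
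\end{itemize}

Binary series admit a much faster algorithm~\cite{Kus21}. Recent conditional lower bounds concern small distances~\cite{BGK26} and approximation~\cite{Wang26}. Like the bounds of~\cite{ABW15,BK15}, they address polynomial factors, and so they leave open whether $O(k\ell)$ time is possible.

\begin{table}[t]
\centering
\caption{Bounds for exact DTW on series with $k\le\ell$ runs.}\label{tab:bounds}
\begin{tabular}{llll}
\toprule
Reference & Bound & Local cost & Setting\\
\midrule
\cite{FJRW} & $O(k^2\ell+k\ell^2)$ & squared difference & \\
\cite{BGMW24} & $O(k\ell\polylog\ell)$ & arbitrary & \\
Theorem~\ref{thm:upper} & $O(k\ell\log\ell)$ & arbitrary & also online\\
\midrule
Theorem~\ref{thm:tree} & $\Omega(k\ell\log\log k)$ & arbitrary & algebraic computation trees\\
Theorem~\ref{thm:online} & $\Omega(k\ell\log k)$ & arbitrary & online, cell probes\\
\bottomrule
\end{tabular}
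\end{table}

\paragraph*{Our Contributions.}
We compute the exact DTW distance in $O(k\ell\log(k+\ell))$ time, deterministically and for every nonnegative local cost (Theorem~\ref{thm:upper}). The reduction to range operations is that of Boneh et al.~\cite{BGMW24}. Our contribution is a short implementation of these operations in amortized \emph{logarithmic} time.

We then show that the natural target $O(k\ell)$ cannot be reached for arbitrary costs. Even if the run lengths are fixed in advance, comparing the DTW distance with a threshold requires
\[
\Omega\bigl(k\ell\log\log\min(k,\ell)\bigr)
\]
arithmetic operations and comparisons (Theorem~\ref{thm:tree}). This bound is unconditional, and we know of no earlier lower bound that exceeds the number $k\ell$ of local costs by an unbounded factor.

Finally, suppose that the runs of one series arrive one at a time and that the next row of the run-level DTW table must be reported after each run. Our algorithm works in this setting, and for $k\le\ell\le k^{O(1)}$ we determine the complexity to be $\Theta(k\ell\log k)$ (Corollary~\ref{cor:tight}).

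Both lower bounds use general cost tables. They do not apply to the particular cost $(x_p-y_q)^2$ considered in~\cite{FJRW}, for which we obtain only the upper bound.

\section{Preliminaries}\label{sec:prelim}

\paragraph*{Notation.}
We write $[a,b]$ for the integers from $a$ to $b$ and $[n]$ for $[1,n]$. For a statement $E$, the number $\ind{E}$ is $1$ if $E$ holds and $0$ otherwise. For a vector $v$, symbols such as $v_{<g}$ and $v_{\ge g}$ denote the corresponding subvectors.

\paragraph*{Time Series.}
The series $x=(x_1,\dots,x_m)$ is given as $k$ runs with values $\tilde x_i$ and lengths $m_i$. The series $y=(y_1,\dots,y_n)$ is given as $\ell$ runs with values $\tilde y_j$ and lengths $n_j$. Following~\cite{FJRW}, we put $a_i=m_1+\dots+m_i$ and $b_j=n_1+\dots+n_j$, and call
$B_{i,j}=[a_{i-1}+1,a_i]\times[b_{j-1}+1,b_j]$ a \emph{block}. Every cell $(p,q)\in B_{i,j}$ has the local cost $c(p,q)=c_{i,j}\ge0$, which depends on $\tilde x_i$ and $\tilde y_j$ and is available in constant time. If all runs have distinct values, then every nonnegative table $(c_{i,j})$ arises from some cost function. The cell $(p,q)$ lies on \emph{diagonal} $q-p$.

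\paragraph*{Dynamic Time Warping.}
A \emph{warping path} starts in $(1,1)$ and uses horizontal steps $(0,1)$, vertical steps $(1,0)$, and diagonal steps $(1,1)$. Its cost is the sum of the local costs of its cells. Let $D[p,q]$ be the least cost of a warping path ending in $(p,q)$. The task is to compute $D[m,n]$. (The distance in~\cite{FJRW} is $\sqrt{D[m,n]}$ for $c_{i,j}=(\tilde x_i-\tilde y_j)^2$.) To avoid infinite values, we set $D[0,q]=\sum_{q'\le q}c(1,q')$ and $D[p,0]=\sum_{p'\le p}c(p',1)$; in particular, $D[0,0]=0$. Then, for all $p,q\ge1$,
\begin{equation}\label{eq:rec}
D[p,q]=c(p,q)+\min\{D[p-1,q-1],\,D[p-1,q],\,D[p,q-1]\}.
\end{equation}

\paragraph*{Models of Computation.}
Arithmetic operations and comparisons take constant time. An \emph{algebraic computation tree}~\cite{BenOr83} models such a computation on real inputs. Each inner node either applies one of $+,-,\times,\div$ to inputs, constants, or earlier results, or branches on the sign of such a value.

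An \emph{online} algorithm knows $n_1,\dots,n_\ell$ in advance. In round $i$, it receives $m_i$ and $c_{i,1},\dots,c_{i,\ell}$, and it must report $D[a_i,b_1],\dots,D[a_i,b_\ell]$ before the next round. In the \emph{cell-probe model}, memory cells and addresses have $\omega\ge\log_2(k\ell)$ bits, and all inputs are integers with $O(\omega)$ bits. Only the memory survives from round to round, and only memory accesses are charged.

\section{The Algorithm}\label{sec:algo}

We start with a monotonicity property within runs.

\begin{observation}\label{obs:mono}
If the columns $q$ and $q+1$ belong to the same run, then $D[p,q]\le D[p,q+1]$ for all $p\ge0$. The same holds for rows.
\end{observation}

This is clear for $p=0$. For $p\ge1$, let $c=c(p,q)=c(p,q+1)$. We have $D[p,q]\le c+D[p,q]$ and, by induction, $D[p,q]\le c+D[p-1,q]\le c+D[p-1,q+1]$. Now apply~\eqref{eq:rec} to $D[p,q+1]$.

The algorithm stores one entry of $D$ per diagonal in a function $F\colon\mathbb Z\to\mathbb R$, which is initially zero. Besides reading single values, it uses three operations. Each of them changes $F(d)$ only for $d\in[d_1,d_2]$:
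\begin{align*}
\op{Add}(d_1,d_2,\alpha,\beta)&:\quad F(d)\gets F(d)+\alpha d+\beta,\\
\op{Right}(d_1,d_2,c)&:\quad F(d)\gets\min_{t\in[d_1,d]}\bigl(F(t)+c(d-t)\bigr),\\
\op{Left}(d_1,d_2,c)&:\quad F(d)\gets\min_{t\in[d,d_2]}\bigl(F(t)+c(t-d)\bigr).
\end{align*}
These are the range operations of Boneh et al.~\cite{BGMW24}, and Algorithm~\ref{alg:main} is essentially their reduction. We prove its correctness to keep the paper self-contained.

\begin{algorithm2e}[t]
\caption{DTW by range operations.}\label{alg:main}
\DontPrintSemicolon
set $F(q)\gets D[0,q]$ for all $q\in[n]$\tcp*{$\ell$ calls of \op{Add}}
\For{$i=1,\dots,k$}{
 set $F(-p)\gets D[p,0]$ for all $p\in[a_{i-1}+1,a_i]$\tcp*{one call of \op{Add}}
 \For{$j=1,\dots,\ell$}{
  $L\gets b_{j-1}-a_i$;\quad $z\gets b_{j-1}-a_{i-1}$;\quad $R\gets b_j-a_{i-1}$;\quad $c\gets c_{i,j}$\;
  $F(z)\gets\min\{F(z-1),F(z),F(z+1)\}$\nllabel{ln:corner}\tcp*{one call of \op{Add}}
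  $\op{Right}(z,R-1,c)$;\quad $\op{Left}(L+1,z,c)$\nllabel{ln:waves}\;
  add $c\cdot\min\{d-L,R-d,m_i,n_j\}$ to $F(d)$ on $[L,R]$\nllabel{ln:cross}\tcp*{three calls}
  report $F(b_j-a_i)$\;
 }
}
\end{algorithm2e}

\begin{lemma}[\cite{BGMW24}]\label{lem:reduction}
Algorithm~\ref{alg:main} reports $D[a_i,b_j]$ for all $i\in[k]$ and $j\in[\ell]$.
\end{lemma}

\begin{proof}
We show that, just before $B_{i,j}$ is handled, $F(q-p)=D[p,q]$ holds along the staircase with corners $(a_i,0)$, $(a_i,b_{j-1})$, $(a_{i-1},b_{j-1})$, $(a_{i-1},n)$. For $j=1$, this follows from the initialization and the previous round. To advance from $j$ to $j+1$, we have to replace $F(d)$, for $L<d<R$, by the entry of $D$ in the last cell of $B_{i,j}$ on diagonal $d$.

Let $G(d)+c$ be the entry in the \emph{first} such cell. By~\eqref{eq:rec}, $G(z)$ is the value computed in Line~\ref{ln:corner}. For $z<d<R$, we get
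\[
G(d)=\min\{F(d),F(d+1),G(d-1)+c\}=\min\{F(d),G(d-1)+c\},
\]
where the second equality uses Observation~\ref{obs:mono}. The case $L<d<z$ is symmetric. Hence, Line~\ref{ln:waves} computes $G$. If $(p-1,q-1)$ and $(p,q)$ both lie in $B_{i,j}$, then~\eqref{eq:rec} and Observation~\ref{obs:mono} give $D[p,q]=D[p-1,q-1]+c$. The block has exactly $\min\{d-L,R-d,m_i,n_j\}$ cells on diagonal $d$, so Line~\ref{ln:cross} completes the update.
\end{proof}

A single call of \op{Right} or \op{Left} may change many linear pieces of $F$. As in~\cite{BGMW24}, we perform those changes that can be charged to deletions and postpone the others. The new point is to cut $F$ into \emph{concave} parts and to classify each part by the slope of its chord. Postponed changes leave the chords untouched, and any sequence of them, in both directions, collapses to four numbers.

\begin{lemma}\label{lem:ds}
Any sequence of $s\ge2$ reads and operations \op{Add}, \op{Right}, \op{Left} can be executed online in $O(s\log s)$ time and $O(s)$ space.
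\end{lemma}

\begin{proof}
\emph{Representation.}
We maintain a set of integers, called \emph{knots}, such that $F$ vanishes at and beyond the two extreme knots. A \emph{gap} is an interval $[u,v]$ between consecutive knots. On each gap, $F$ is the minimum of a set of lines and hence concave. The \emph{chord slope} of the gap is $(F(v)-F(u))/(v-u)$.

The lines of a gap are kept as a lower envelope in a balanced search tree ordered by slope, together with a linear function that is added to all of them. As in incremental convex hull algorithms~\cite{Pre79}, we can evaluate the envelope, insert a line, delete the line of largest or smallest slope, and split the envelope at a given abscissa, duplicating one line. Each of these steps takes logarithmic time, plus logarithmic time per deleted line.

\emph{Tags.}
A \emph{tag} $(\alpha,\beta,r,r')$, where $r=\infty$ and $r'=-\infty$ are allowed, transforms a function $f$ on a gap $[u,v]$ into
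\[
d\mapsto\min\{g(d),\ g(u)+r(d-u),\ g(v)+r'(d-v)\},\qquad\text{where } g(d)=f(d)+\alpha d+\beta .
\]
A line of infinite slope is omitted. We apply a tag only if the chord slope of $g$ lies between $r'$ and $r$. Then the result agrees with $g$ at $u$ and $v$, and so the chord slope increases by exactly $\alpha$. It follows that applying $(\alpha_1,\beta_1,r_1,r_1')$ and then $(\alpha_2,\beta_2,r_2,r_2')$ is the same as applying
\[
\bigl(\alpha_1+\alpha_2,\ \beta_1+\beta_2,\ \min\{r_1+\alpha_2,r_2\},\ \max\{r_1'+\alpha_2,r_2'\}\bigr).
\]

The gaps, with their end values, are the leaves of a second balanced search tree. Every node stores a pending tag and the smallest and largest chord slope in its subtree. Tags are pushed down along every visited path and before rotations. In logarithmic time, we can therefore insert or delete a gap, read the value at a knot, tag a range of gaps, or find the first or last gap in a range whose chord slope is above or below a given number. To \emph{open} a gap means to apply its pending tag to its envelope. This inserts at most two lines.

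\emph{Reading and adding.}
To read $F(d)$, we open the gap containing $d$ and evaluate its envelope. Each of the three range operations first turns $d_1-1,d_1,d_2,d_2+1$ into knots. It does so by opening and splitting gaps, or by attaching a zero gap at either end. Whenever $F(d_1)$ or $F(d_2)$ changes, we rebuild the adjacent outer gap of length one from its two end values. Now \op{Add} only has to apply the tag $(\alpha,\beta,\infty,-\infty)$ to the gaps inside $[d_1,d_2]$.

\emph{The operation \op{Right}.}
Let $G$ be the desired result. We repeat the following as long as some gap inside $[d_1,d_2]$ has chord slope greater than $c$. Let $u$ be the left end of the first such gap, and let $\rho(d)=F(u)+c(d-u)$. Scan the knots in $[u+1,d_2]$ for the first knot $w$ with $F(w)\le\rho(w)$.
\begin{itemize}
\item Suppose that $w$ exists, and let $v$ be the knot before $w$. Then $v>u$ and $F(v)>\rho(v)$, and $F\ge\rho$ on $[u,v]$ by concavity. We open $[v,w]$, delete all lines of slope at least $c$ from its envelope, and insert $\rho$. The result becomes the envelope of a single gap $[u,w]$, which replaces all gaps between $u$ and $w$. Every line of the old envelope is above $\rho$ at $v$. Thus, the deleted lines are above $\rho$ on $[v,w]$, and the retained ones are above $\rho$ on $[u,v]$. The new gap therefore represents $\min\{F,\rho\}$, and its end values are unchanged.
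\item If $w$ does not exist, then $F\ge\rho$ on $[u,d_2]$ by concavity. We replace these gaps by a single gap with the line $\rho$. This ends the loop.
\end{itemize}
Since $G(d)\le G(u)+c(d-u)\le\rho(d)$ for $d\ge u$, the current function always lies between $G$ and the original function. The operation \op{Right} is monotone and fixes $G$, so it still maps the current function to $G$.

After the loop, $F(t)-ct$ is non-increasing along the knots of $[d_1,d_2]$ and concave on each gap. For $d$ in a gap $[u,v]$, its minimum over $t\in[d_1,d]$ is thus attained at $u$ or at $d$. Hence, $G(d)=\min\{F(d),F(u)+c(d-u)\}$, and we finish by applying the tag $(0,0,c,-\infty)$ to all gaps inside $[d_1,d_2]$. The operation \op{Left} is the mirror image and ends with the tag $(0,0,\infty,-c)$.

\emph{Running time.}
Every operation creates $O(1)$ knots. Every iteration of the loop, except possibly the last one, deletes a knot, and all but $O(1)$ of the knots scanned in an iteration are deleted. So there are $O(s)$ iterations and scanning steps in total. Each operation and each iteration creates $O(1)$ lines, so only $O(s)$ lines are ever created or deleted. All trees have size $O(s)$, and the bounds follow.
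\end{proof}

Combining the two lemmas with $s=O(k\ell)$ gives our upper bound.

\begin{theorem}\label{thm:upper}
For arbitrary nonnegative local costs, the DTW distance of two time series with $k$ and $\ell$ runs can be computed deterministically from their run-length encodings in $O(k\ell\log(k+\ell))$ time and $O(k\ell)$ space. The algorithm is online and reports all values $D[a_i,b_j]$.
\end{theorem}

Division is not needed, because chord slopes and intersections of lines can be compared by cross-multiplication. For integer inputs, all stored slopes and intercepts are integers bounded by a polynomial in $m+n$ and the largest cost. Thus, the theorem also holds on a word RAM whose inputs occupy $O(1)$ words each.

\section{Lower Bounds}\label{sec:lower}

Both lower bounds rest on the fact that DTW can simulate interval additions on many arrays in parallel. A \emph{program} of width $W$ and length $r$ is a sequence of nonempty intervals $I_1,\dots,I_r\subseteq[W]$. We run it on $Z$ arrays of size $W$, which are indexed by $\zeta\in[0,Z-1]$ and are initially zero. Step $e$ adds a real \emph{weight} $w_{e,\zeta}$ to the entries $I_e$ of array $\zeta$.

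\begin{lemma}\label{lem:embed}
For every program and every $Z$, there are run lengths with $2r+2$ runs in $x$ and $Z+2r+2$ runs in $y$, and a cost table that is linear in the weights and in a parameter $C$, such that the following holds whenever $C\ge2\sum_{e,\zeta}|w_{e,\zeta}|$. All costs are nonnegative, and the weights of step $e$ affect only the costs of run $2e+1$ of $x$. Moreover:
\begin{enumerate}
\item[(a)] If all arrays are zero at the end, then $D[m,n]\ge(m-2)C$ if and only if no array entry ever becomes negative.
\item[(b)] If all weights are nonnegative and $I_e=\{\pi_e\}$ for all $e$, then for all $e$ and $\zeta$ there is a $j$, independent of the weights, with
\[
D[a_{2e+1},b_j]=(a_{2e+1}-1)C+\sum_{e'\le e}\sum_{\zeta'}w_{e',\zeta'}\ind{\zeta'W+\pi_{e'}<\zeta W+\pi_e}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
All runs of $y$ have length $W$. The first and the last run of $x$ have length one and cost zero everywhere. Let $I_e=[\alpha,\beta]$. Run $2e$ of $x$ has cost $C$ everywhere. Its length is chosen in $[W]$ so that the first row $p_0$ of run $2e+1$ satisfies $p_0+\beta-1\equiv0\pmod W$. Run $2e+1$ has length $|I_e|$, and in its rows we set
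\[
c(p,q)=C+\sum_\zeta w_{e,\zeta}\ind{q>p_0+\beta-1+\zeta W}.
\]
These costs are constant on blocks. Note that $m\le2rW+2$, and so $n\ge m+ZW$.

Extend the costs to all $q\in\mathbb Z$ by the same formulas, and let
\[
P(p,d)=\sum_{p'=1}^pc(p',p'+d),\qquad \Delta(p,d)=P(p,d)-P(p,d-1).
\]
A row $p$ of run $2e+1$ contributes $w_{e,\zeta}$ to $\Delta$ at $d=\zeta W+\beta-(p-p_0)$ for each $\zeta$, and there are no other contributions. Hence, for $\gamma\in[W]$, the value $\Delta(a_{2e+1},\zeta W+\gamma)$ is entry $\gamma$ of array $\zeta$ after step $e$. Every other value of $\Delta$ equals one of these or zero. Also, $c(p,p)=C$ for $1<p<m$, which gives $P(p,0)=(p-1)C$ for $p<m$ and $P(m,0)=(m-2)C$.

By telescoping, a warping path ending in row $p$ on diagonal $d$ costs $P(p,d)$ plus the sum of the \emph{excesses} of its steps. Here, the excess of a step into row $p'$ and diagonal $d'$ is
\[
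0\ \text{ (diagonal)},\qquad \Delta(p'-1,d'+1)\ \text{ (vertical)},\qquad c(p',p'+d')-\Delta(p',d')\ \text{ (horizontal)}.
\]
Horizontal excesses vanish in row $1$. By the choice of $C$, they are nonnegative in rows $2,\dots,m-1$.

In case~(a), we have $\Delta(m,\cdot)=0$. So horizontal excesses also vanish in row $m$, and $P(m,n-m)=(m-2)C$. If no entry becomes negative, then all excesses are nonnegative. Otherwise, $\Delta(p,d)<0$ for some $1<p<m$ and $d\in[ZW]$. Consider the path that follows row $1$ to diagonal $d$, follows this diagonal to row $p$, takes one vertical step, follows diagonal $d-1$ to row $m$, and ends along row $m$. It costs $(m-2)C+\Delta(p,d)$.

In case~(b), all excesses before row $m$ are nonnegative. A path along row $1$ and then along one diagonal has no excess. Thus, $D[p,p+d]=P(p,d)=(p-1)C+\sum_{d'\le d}\Delta(p,d')$ for $p<m$ and $0\le d\le n-p$. Take $p=a_{2e+1}$ and $d=\zeta W+\pi_e-1$, for which $p+d$ is a multiple of $W$.
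\end{proof}

\subsection{Algebraic Computation Trees}

We want a program that forces many independent variables $t$ to avoid the integers $1,\dots,K$, using only $O(1)$ steps per variable. The entries of the array will include approximations of the $K$ numbers $(t-j)^2-\frac18$, suitably scaled. The difficulty is to produce the multiples $j\cdot t$, since each weight enters an entry with coefficient $0$ or $1$. We achieve this up to error terms that have a triangular structure and can be scaled away.

The triangular structure is inspired by Lindstr\"om's detecting matrices~\cite{Lin65}. The underlying point set and the digit expansion of its counting function are those of the Hammersley set (see~\cite{Mat99}). Chazelle~\cite{Cha97} proved a lower bound of the same $\log\log$ shape for offline rectangle sums, in the group model and by a spectral method.

\begin{lemma}\label{lem:gadget}
Let $K\ge2$ and $N=(18K)^{3K}$. There are a set $U$ with $N/2\le|U|\le N$ and a program of width $N$ and length at most $16N$ on one array, whose weights are polynomials of degree at most two in variables $(t_\eta)_{\eta\in U}$, such that for all real $1\le t_\eta\le K$:
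\begin{enumerate}
\item[(i)] the array is zero at the end;
\item[(ii)] if every $t_\eta$ lies in $\mathbb Z+\frac12$, then no entry ever becomes negative;
\item[(iii)] if some $t_\eta$ is an integer, then some entry becomes negative.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h=3K$, $\sigma=6h$, $V=[0,\sigma-1]^h$, and $U=[2,\sigma-2]^h$. Then $|V|=N$ and $|U|\ge N(1-3h/\sigma)=N/2$. Let $\prec$ be the lexicographic order on $V$ in which the first digit is most significant, and let $\prec'$ be the one in which the last digit is most significant. We work on a grid whose columns $\xi\in V$ are ordered by $\prec$ and whose rows $\eta\in U$ are ordered by $\prec'$. We write $\two=(2,\dots,2)$.

\medskip\noindent\emph{Step 1: Rectangles.}
Let $\mathcal R$ consist of the following rectangles of the grid:
\begin{itemize}
\item all single columns and all single rows;
\item for each $v\in V$, the sets $\{v\prec\xi,\ \eta\prec'v\}$, $\{v\prec\xi,\ v\prec'\eta\}$, and $\{v\prec\xi,\ v\prec'\eta-\two\}$;
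\item for each $g\in[0,h-1]$, the sets obtained by fixing $\xi_{\le g}$ and $\eta_{\ge g+2}$.
\end{itemize}
There are at most $h\sigma^{h-1}\le N$ rectangles of the last kind, so $|\mathcal R|\le6N$. Call a function on the grid \emph{cheap} if it is a linear combination of indicator functions of rectangles in $\mathcal R$. In particular, a function is cheap if it depends only on $\xi$, only on $\eta$, or only on $(\xi_{\le g},\eta_{\ge g+2})$ for some $g$.

Group the digits into $K$ triples $(3i-2,3i-1,3i)$. For $J\subseteq[K]$, let $\eta^J\in V$ arise from $\eta\in U$ by decreasing digit $3i-1$ by one and increasing digit $3i$ by one, for every $i\in J$. We call $(\eta^J,\eta)$ a \emph{live} cell of \emph{type} $\min(J\cup\{K\})$. Every row contains live cells of all types $1,\dots,K$.

\medskip\noindent\emph{Step 2: A cheap function $\Pi$ that is $0$ on live cells and at least $1$ elsewhere.}
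For $\xi,\eta\in V$, let $A(\xi,\eta)$ be the number of $v\in V$ with $v\prec\xi$ and $v\prec'\eta$. Call a pair of positions $f<g$ a \emph{turn} of $(\xi,\eta)$ if $\xi_f<\eta_f$, $\xi_g>\eta_g$, and $\xi,\eta$ agree strictly between $f$ and $g$. Let $\tau(\xi,\eta)$ be the number of turns. Classify the counted vectors $v$ by the first position $g$ where $v$ differs from $\xi$ and the last position $f$ where $v$ differs from $\eta$. The cases $g<f$, $g=f$, and $g>f$ give the three terms of
\[
A(\xi,\eta)=\sum_{g<f}\xi_g\eta_f\,\sigma^{f-g-1}+\sum_g\min\{\xi_g,\eta_g\}+\tau(\xi,\eta).
\]
On the grid, write $\delta_g=\xi_g-\eta_g$ and define
\begin{align*}
Y(\xi,\eta)&=A(\xi,\eta-\two)-A(\xi,\eta)+2\sum_{g<f}\xi_g\sigma^{f-g-1}+2h\\
&=\sum_{g:\,\delta_g<0}\min\{-\delta_g,2\}-\tau(\xi,\eta)+\tau(\xi,\eta-\two).
\end{align*}
The first line shows that $Y$ is cheap. Distinct turns start at distinct positions $f$ with $\delta_f<0$, so the second line shows that $Y$ is a nonnegative integer. It also shows that if $Y=0$, then every negative $\delta_f$ equals $-1$ and starts a turn of $(\xi,\eta)$.

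Now put $\lambda_{3i-2}=2i-1$ and $\lambda_{3i-1}=\lambda_{3i}=2i$, and define the cheap integer-valued function
\[
\Pi=2Kh\sigma\cdot Y+\sum_g\lambda_g\delta_g .
\]
If $Y\ge1$, then $\Pi\ge1$, since the sum has absolute value less than $2Kh\sigma$. If $Y=0$, then $\Pi$ is the sum of the terms $\lambda_g\delta_g-\lambda_f\ge0$ over all turns $(f,g)$ and of the terms $\lambda_g\delta_g>0$ over all other positions with $\delta_g>0$. This sum vanishes only if there are no such other positions and every turn has $\delta_g=1$ and $\lambda_f=\lambda_g$. In that case the cell is live. Conversely, a live cell $(\eta^J,\eta)$ has $\tau(\xi,\eta)=|J|$ and $\tau(\xi,\eta-\two)=0$. So $Y=0$ and $\Pi=0$ there.

\medskip\noindent\emph{Step 3: Multiples.}
Define the \emph{rank} $\rk(v)=\sum_{i\in[K]}(v_{3i-1}-v_{3i-2})$, which ignores the digits $3i$. For each $v\in U$, we construct a cheap function $\varphi_v$ with values in $[0,h^2]$ such that on every live cell $(\xi,\eta)$ of type $j$,
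\begin{equation}\label{eq:triangular}
\varphi_\eta(\xi,\eta)=j\qquad\text{and}\qquad\varphi_v(\xi,\eta)=0\ \text{ whenever } v\ne\eta \text{ and }\rk(v)\ge\rk(\eta).
\end{equation}
The cheap function $\ind{v\prec\xi}\ind{\eta\prec'v}$ equals $\sum_{g,f\in[h]}E_{g,f}$, where
\[
E_{g,f}=\ind{v_{<g}=\xi_{<g}}\,\ind{v_g<\xi_g}\,\ind{v_f>\eta_f}\,\ind{v_{>f}=\eta_{>f}} .
\]
We obtain $\varphi_v$ from this sum by two changes. First, we drop all terms with $f\ge g+2$. Each of them is cheap. Second, for every $i\in[K]$ and $g=3i-2$, we replace $E_{g,g+1}$ by
\[
E'_i=\ind{v_{<g}=\xi_{<g}}\,\ind{v_g\ge\xi_g}\,\ind{v_{g+1}\le\eta_{g+1}}\,\ind{v_{>g+1}=\eta_{>g+1}} .
\]
The difference
\[
E_{g,g+1}-E'_i=\ind{v_{<g}=\xi_{<g}}\,\ind{v_{>g+1}=\eta_{>g+1}}\,\bigl(1-\ind{v_g\ge\xi_g}-\ind{v_{g+1}\le\eta_{g+1}}\bigr)
\]
is a sum of a function of $(\xi_{\le g},\eta_{\ge g+2})$ and a function of $(\xi_{\le g-1},\eta_{\ge g+1})$. Hence, $\varphi_v$ is cheap.

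To verify~\eqref{eq:triangular}, let $\xi=\eta^J$. Replacing a prefix of $\eta$ by the same prefix of $\xi$ never increases the rank. It decreases the rank if the prefix contains a position $3i-1$ with $i\in J$. Consider a term of $\varphi_v$ that is nonzero at $(\xi,\eta)$.
\begin{itemize}
\item The term is $E_{g,f}$ with $f\le g$. Then $\eta_f<v_f\le\xi_f$, so $f=3i$ for some $i\in J$. Since $v$ agrees with $\xi$ before $f$ and with $\eta$ after $f$, we get $\rk(v)<\rk(\eta)$.
\item The term is $E_{3i-1,3i}$. Then $v$ agrees with $\xi$ before position $3i-1$ and with $\eta$ after position $3i$, and $v_{3i-1}<\xi_{3i-1}\le\eta_{3i-1}$. So $\rk(v)<\rk(\eta)$.
\item The term is $E_{3i,3i+1}$. Then $v$ agrees with $\xi$ before position $3i$ and with $\eta$ after position $3i+1$, and $v_{3i+1}>\eta_{3i+1}$. So $\rk(v)<\rk(\eta)$.
\item The term is $E'_i$. Then $v$ agrees with $\xi$ before position $3i-2$ and with $\eta$ after position $3i-1$. Moreover, $v_{3i-2}\ge\xi_{3i-2}=\eta_{3i-2}$ and $v_{3i-1}\le\eta_{3i-1}$. So $\rk(v)\le\rk(\eta)$, with equality only for $v=\eta$.
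\end{itemize}
Finally, for $v=\eta$ we have $E'_i=1$ exactly if $J\cap[i-1]=\emptyset$, that is, if $i\le j$. This proves~\eqref{eq:triangular}.

\medskip\noindent\emph{Step 4: Squares.}
Let $\Lambda=10(2Kh^2N+K^2)$ and
\[
\psi(\xi,\eta)=\sum_{i=1}^{K-1}(2i+1)\,\Lambda^{\rk(\xi_{\le3i-1},\,0,\,\eta_{\ge3i+1})} .
\]
This function is cheap. On a live cell $(\eta^J,\eta)$ of type $j$, the $i$-th exponent is $\rk(\eta)-|J\cap[i]|$, which equals $\rk(\eta)$ exactly if $i<j$. The coefficients of these terms add up to $j^2-1$. For a constant $\Gamma$ to be chosen below, set
\[
M(\xi,\eta)=\Gamma\,\Pi(\xi,\eta)-2\sum_{v\in U}t_v\Lambda^{\rk(v)}\varphi_v(\xi,\eta)+\psi(\xi,\eta)+\Lambda^{\rk(\eta)}\bigl(t_\eta^2+\tfrac78\bigr).
\]
Then $M$ is cheap, and its coefficients are polynomials of degree at most two in $t$. By~\eqref{eq:triangular}, on a live cell of type $j$ we have
\[
\Lambda^{-\rk(\eta)}M(\xi,\eta)=(t_\eta-j)^2-\tfrac18+\varepsilon,\qquad|\varepsilon|\le\frac{2Kh^2N+K^2}{\Lambda}=\frac1{10}.
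\]
Since $t$ is bounded, we can choose $\Gamma$ so that $M\ge0$ on all other cells. Thus, $M\ge0$ everywhere under the assumption of~(ii), and $M<0$ somewhere under the assumption of~(iii).

\medskip\noindent\emph{Step 5: The program.}
The array is indexed by the columns. Let $H$ be a constant that bounds the sum of the absolute values of the coefficients of $M$ for all admissible $t$. First, add $H$ to the whole array. Then do the following for each row $\eta$ in order:
\begin{enumerate}
\item For each rectangle whose first row is $\eta$, add its coefficient to its columns.
\item Subtract $H$ from the whole array, and then add it again.
\item For each rectangle whose last row is $\eta$, subtract its coefficient from its columns.
\end{enumerate}
Finally, subtract $H$, which leaves the zero array. While $H$ is present, no entry is negative. When $H$ is removed in row $\eta$, the array equals $M(\cdot,\eta)$. The program has at most $12N+2|U|+2\le16N$ steps.
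\end{proof}

We use the following consequence of the Milnor--Thom theorem, due to Ben-Or~\cite{BenOr83}. A subset of $\mathbb R^a$ defined by any number of equations and by $b$ strict or weak inequalities, all of degree at most two, has at most $2\cdot3^{a+b-1}$ connected components.

\begin{theorem}\label{thm:tree}
For all sufficiently large $k$ and $\ell$, there are fixed run lengths, with at most $k$ runs in $x$ and at most $\ell$ runs in $y$, and a threshold $\theta$ with the following property. Every algebraic computation tree that decides from the nonnegative costs $c_{i,j}$ whether $D[m,n]\ge\theta$ has depth $\Omega(k\ell\log\log\min(k,\ell))$.
\end{theorem}

\begin{proof}
By symmetry, assume $k\le\ell$. Choose the largest $K$ such that $N=(18K)^{3K}\le k/128$. Then $K=\Omega(\log k/\log\log k)$. Repeat the program of Lemma~\ref{lem:gadget} $\lfloor k/(128N)\rfloor$ times, which gives a program of length $r\le k/8$. Run it on $Z=\ell-2r-2\ge\ell/2$ arrays, with fresh variables in each repetition and each array. The total number $\nu$ of variables satisfies $k\ell/1024\le\nu\le k\ell$.

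The variables range over the real cube $Q=\{t:1\le t_\eta\le K\text{ for all }\eta\}$. So we can apply Lemma~\ref{lem:embed} with a constant $C$, and we put $\theta=(m-2)C$. The costs are now polynomials of degree at most two in $t$. Let $X\subseteq Q$ be the set of all $t$ with $D[m,n]\ge\theta$. By Lemmas~\ref{lem:embed}(a) and~\ref{lem:gadget}, $X$ contains all $(K-1)^\nu$ points of $Q\cap(\mathbb Z+\frac12)^\nu$, but no point with an integer coordinate. Hence, $X$ has at least $(K-1)^\nu$ connected components.

Consider a tree of depth $T$ and one of its at most $3^T$ leaves. Besides $t$, introduce one variable for each cost and one for each arithmetic node on the path to the leaf. For a division, use a second variable for the inverse of the divisor. The set of all $t\in Q$ that reach the leaf is then the projection of a set in at most $\nu+k\ell+2T$ variables, defined by equations and at most $T+2\nu$ inequalities of degree at most two. This set, and hence its projection, has at most $3^{4k\ell+3T}$ components. As $X$ is the union of these projections over the accepting leaves,
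\[
(K-1)^{k\ell/1024}\le3^{4k\ell+4T}.
\]
Thus, $T=\Omega(k\ell\log K)=\Omega(k\ell\log\log k)$.
\end{proof}

The tree receives the costs as its input, so the proof does not need to compute them efficiently from $t$. Note also that no run in the hard instances is longer than $\min(k,\ell)$.

\subsection{Online Algorithms}

For online algorithms, we obtain a full logarithmic factor. We combine Lemma~\ref{lem:embed}(b) with the information transfer method and the bit-reversal permutation of P\u{a}tra\c{s}cu and Demaine~\cite{PD06}. This method has also been used for online string matching~\cite{CJS15}.

\begin{theorem}\label{thm:online}
Let $k\le\ell$ be sufficiently large. Every deterministic online algorithm for arbitrary nonnegative costs makes $\Omega(k\ell\log k)$ cell probes on some input with at most $k$ runs in $x$ and at most $\ell$ runs in $y$.
\end{theorem}

\begin{proof}
Let $W=r$ be the largest power of two not exceeding $k/8$, and let $Z=\ell-2r-2\ge\ell/2$. Let $I_e=\{\pi_e\}$, where $\pi_e-1$ is obtained by reversing the $\log_2W$ bits of $e-1$. Draw the weights independently and uniformly from $[0,2^\omega-1]$, and apply Lemma~\ref{lem:embed} with $C=2rZ2^\omega$. All inputs have $O(\omega)$ bits. We associate the rounds $2e$ and $2e+1$ with step $e$, and we say that $w_{e,\zeta}$ has \emph{position} $\zeta W+\pi_e$.

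Build a complete binary tree over the steps. Consider a node whose two children cover the consecutive intervals $E$ and $E'$, each of $g$ steps. By the choice of $\pi$, the positions of the weights of $E$ and of $E'$ alternate, starting with one of $E$. Let $\mathcal X$ be the set of cells that are read during $E'$ at a time when their most recent write took place during $E$.

Fix all weights outside $E$. Given the addresses of the cells in $\mathcal X$ and their contents at the end of $E$, we can reproduce the outputs of $E'$ without knowing the weights of $E$. To do so, we simulate the rounds before $E$, overwrite the cells in $\mathcal X$, and simulate $E'$. By Lemma~\ref{lem:embed}(b) and the alternation, these outputs determine all prefix sums of the weights of $E$ in the order of their positions. Hence, they determine these $gZ$ weights, which have entropy $gZ\omega$. The addresses and contents have a prefix-free encoding with $(2\omega+1)|\mathcal X|+1$ bits. Therefore, $\mathbb E|\mathcal X|\ge gZ/4$.

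Each read is counted for at most one node, namely the lowest common ancestor of the steps in which the write and the read occur. On each level of the tree, the values $g$ add up to $W/2$. So the expected number of probes is at least $\frac18ZW\log_2W=\Omega(k\ell\log k)$.
\end{proof}

Together with the word RAM version of Theorem~\ref{thm:upper}, this gives a tight bound.

\begin{corollary}\label{cor:tight}
For $k\le\ell\le k^{O(1)}$, the deterministic complexity of online DTW with arbitrary nonnegative costs is $\Theta(k\ell\log k)$, both on the word RAM and in the cell-probe model.
\end{corollary}

\section{Conclusion}

Exact DTW on run-length encoded time series can be computed with a single logarithmic factor per pair of runs. For arbitrary local costs, this factor is optimal for online algorithms when $k\le\ell$ are polynomially related, and no algebraic algorithm can replace it by a constant.

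Three questions remain open. First, the offline overhead for arbitrary costs is only known to lie between $\log\log\min(k,\ell)$ and $\log(k+\ell)$. Second, for very unbalanced inputs one may hope to replace $\log(k+\ell)$ by $\log\min(k,\ell)$. Third, we neither achieve nor exclude $O(k\ell)$ time for the cost $(x_p-y_q)^2$. Its cost table has only $k+\ell$ degrees of freedom, whereas our hard instances use $\Omega(k\ell)$, so a lower bound for it would need a different method.

\end{document}
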